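\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand\div{\operatorname{div}}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\renewcommand*\d{\mathop{}\!\mathrm{d}}

\title[Moving centres and conformal boundary volume]{Moving centres and the conformal boundary volume of free boundary minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed minimal submanifolds of a sphere maximise volume among their conformal images. Fraser and Schoen showed that the boundary of a free boundary minimal surface in a Euclidean ball has the same property, and conjectured that this remains true in higher dimensions. Their proof applies the divergence theorem to a radial vector field with a fixed centre.

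We prove their conjecture for three-dimensional submanifolds, in every codimension, by allowing the centre to move. The argument characterises equality and applies to stationary varifolds. We also show that the inequality is false for stationary varifolds of large dimension, so that no argument based on the first variation formula alone can prove it in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Conformal transformations connect the volume of minimal submanifolds with spectral geometry. The basic result concerns closed submanifolds of the sphere. It is due to Li and Yau for surfaces, and to El Soufi and Ilias in general:

\begin{theorem}[\cite{LY,EI}]
Let $\Gamma$ be a closed minimal submanifold of a round sphere. Then $|f(\Gamma)|\leq|\Gamma|$ for every conformal transformation $f$ of that sphere.
\end{theorem}

The counterparts of such $\Gamma$ in the unit ball $B^n\subset\mathbb{R}^n$ are the \emph{free boundary minimal submanifolds}. These are the compact immersed minimal submanifolds $\Sigma^k\subset\ol{B^n}$ whose boundary lies in $\pr B^n$ and whose outward conormal is the position vector. Although $\pr\Sigma$ need not be minimal in the sphere, Fraser and Schoen proposed that it obeys the same inequality (see also \cite[Open Question 9]{Li}):

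\begin{conjecture}[{\cite[Conjecture 3.7]{FS2}}]
\label{conj:FS}
Let $\Sigma^k$ be a free boundary minimal submanifold of $B^n$. Then $|f(\pr\Sigma)|\leq|\pr\Sigma|$ for every conformal transformation $f$ of $B^n$.
\end{conjecture}

They proved the case $k=2$ in \cite{FS1}, and again in \cite{FS2} by a first variation argument. Related two-dimensional results appear in work of Freidin and McGrath \cite{FM} and of Zhu \cite{Z2}. For general $k$, it is shown in \cite{FS2} that the conjecture holds for cones, and that it holds to second order at the identity. Brendle \cite{B} proved one of its consequences, the sharp bound $|\Sigma|\geq|B^k|$. To our knowledge, the conjecture itself has been open for every $k\geq3$.

It is convenient to describe a conformal transformation by its pole:

\begin{definition}
For $y\in\mathbb{R}^n$ with $|y|>1$, set
\begin{equation}
\lambda(x)=\lambda_y(x)=\frac{|y|^2-1}{|x-y|^2}.
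\end{equation}
A conformal transformation $f$ of $B^n$ which is not an isometry multiplies lengths by $\lambda_y$, where $y=f^{-1}(\infty)$ is its \emph{pole}. Thus $|f(\pr\Sigma)|=\int_{\pr\Sigma}\lambda^{k-1}$.
\end{definition}

Our main result settles the conjecture in dimension three (see also Theorem \ref{thm:identity}):

\begin{theorem}
\label{thm:main}
Let $\Sigma^3$ be a free boundary minimal submanifold of $B^n$, and let $f$ be a conformal transformation of $B^n$. Then
\begin{equation}
|f(\pr\Sigma)|\leq|\pr\Sigma|.
\end{equation}
If $f$ is not an isometry, then equality holds if and only if each component of $\Sigma$ is an equatorial $3$-ball whose span contains the pole of $f$.
\end{theorem}

To prove the conjecture in dimension $k$, it suffices to find a vector field $V$ on $\ol{B^n}$ such that
\begin{equation}
\label{eq:goal}
\div_PV\geq0\ \text{ for every $k$-plane }P,\qquad \langle V,x\rangle\leq1-\lambda^{k-1}\ \text{ on }\pr B^n.
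\end{equation}
For $k=2$, Fraser and Schoen use a multiple of $(x-y)/|x-y|^2$. For $k=3$ there is still a field directed away from $y$ with the right boundary values. However, its divergence is an indefinite quadratic form, because one of the two square terms is missing.

We supply the missing square with a field resembling those in Zhu's moving-centre monotonicity formula \cite{Z1}, which explains the non-gradient vector field of Brendle and Hung \cite{BH}. There, the divergence theorem is applied at each scale to a dilation whose centre slides along a line, and the displacement of the centre produces an extra square. Our field is likewise, at each point, a multiple of a dilation about a point of the line $\mathbb{R}y$. The displacement depends on both the distance to $y$ and the angle with that line, and we generate it from a stream function so that the boundary values are unchanged. One term of the field is a superposition of poles along a ray, a device taken from \cite{B}. The proof occupies Section \ref{sec:three}.

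\subsection{Stationary varifolds in high dimensions}

Any proof by way of (\ref{eq:goal}) uses only stationarity, and so applies to varifolds. In Section \ref{sec:varifolds} we show that a restriction on the dimension is then unavoidable (see Definition \ref{def:varifold} for the terminology):

\begin{theorem}
\label{thm:false}
Let $k\geq600$ and $n=k+2$. If $|y|>1$ is sufficiently close to $1$, then there is a free boundary stationary $k$-varifold in $\ol{B^n}$ whose boundary measure $\sigma$ satisfies
\begin{equation}
\int\lambda_y^{k-1}\d\sigma>\sigma(\pr B^n).
\end{equation}
In particular, no $C^1$ vector field satisfies (\ref{eq:goal}).
\end{theorem}

The proof again depends on moving the centre: we compare monotonicity formulae about three different points of $\mathbb{R}y$. We have not tried to optimise the number $600$. The varifold is obtained by duality, and we do not claim that it is rectifiable. Theorem \ref{thm:false} therefore does not disprove Conjecture \ref{conj:FS}, which remains open for smooth submanifolds of dimension $k\geq4$.

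\subsection{Notation}

The position vector is $x$, and $D$ is the Euclidean derivative. For a $k$-plane $P$, the components of a vector $v$ along $P$ and $P^\perp$ are $v^T$ and $v^\perp$, and $\div_PV$ is the trace of $DV$ over $P$. Along $\Sigma$ we take $P=T_x\Sigma$. Volumes of immersed submanifolds are counted with multiplicity.

Given the pole $y$, we call the line $\mathbb{R}y$ the \emph{axis}, and we write $a=-y/|y|$ for the unit vector pointing from $y$ towards the ball.

\section{Three-dimensional submanifolds}
\label{sec:three}

For a free boundary minimal submanifold $\Sigma^k$, the first variation formula reads
\begin{equation}
\label{eq:firstvar}
\int_\Sigma\div_\Sigma V=\int_{\pr\Sigma}\langle V,x\rangle
\end{equation}
for every $C^1$ vector field $V$ on $\ol{B^n}$. Taking $V=x$ gives $k|\Sigma|=|\pr\Sigma|$. In this section $k=3$, and $y$ is fixed with $|y|>1$.

We begin with coordinates adapted to the pole. Set
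\begin{equation}
r=|x-y|,\qquad \omega=\frac{x-y}{r},\qquad c=\langle\omega,a\rangle,\qquad b=c\,\omega-a,
\end{equation}
so that $b\perp\omega$ and $|b|^2=1-c^2$. We also set
\begin{equation}
u=\frac{|y|^2-1}{2|y|r},\qquad t=\frac{r}{2|y|},\qquad w=\frac1{1+c}.
\end{equation}
Then $\lambda=u/t$ and $1-|x|^2=2|y|r(c-u-t)$. Hence on $\ol{B^n}$ we have
\begin{equation}
\label{eq:domain}
u>0,\qquad t>0,\qquad u+t\leq c\leq1,
\end{equation}
and $u+t=c$ exactly on $\pr B^n$.

For a function $G(r,c)$, write $\dot G=-r\,\pr_rG$ and $G'=\pr_cG$. Thus $\dot u=u$, $\dot t=-t$, and
\begin{equation}
\label{eq:grad}
DG=-\frac1r\bigl(\dot G\,\omega+G'b\bigr).
\end{equation}

\begin{definition}
\label{def:field}
Given a smooth function $F(r,c)$, set
\begin{equation}
U=2cF-(1-c^2)F',\qquad W=U+c\dot F,
\end{equation}
and define a vector field on $\ol{B^n}$ by
\begin{equation}
\label{eq:V}
V_F=\frac{2|y|}{r^2}\bigl(U\omega+\dot Fb\bigr)=\frac{2|y|}{r^3}\bigl(W(x-y)-r\dot Fa\bigr).
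\end{equation}
We associate to $F$ the coefficients
\begin{equation}
q_1=3W-(1-c^2)\dot F',\qquad q_2=U'+3\dot F+\ddot F,\qquad q_3=\dot F'.
\end{equation}
\end{definition}

Where $W\neq0$, the field $V_F$ is a multiple of the dilation field centred at the point $y+(r\dot F/W)\,a$ of the axis. The function $(1-c^2)F$ is, up to a constant factor, the Stokes stream function of $V_F$ in any $3$-plane containing the axis. The choice we shall make is
\begin{equation}
\label{eq:F}
F=1+(c-u-t)\left(\frac{15}{8}u^2-\frac{1-u+u^2}{1+c}\right).
\end{equation}

The loss of boundary area is then given by the following formula:

\begin{theorem}
\label{thm:identity}
Let $\Sigma^3$ be a free boundary minimal submanifold of $B^n$, and let $F$ be given by (\ref{eq:F}). Then
\begin{equation}
\label{eq:identity}
\int_{\pr\Sigma}(1-\lambda^2)=2|y|\int_\Sigma\frac{q_1|\omega^\perp|^2+q_2\langle\omega^\perp,b^\perp\rangle+q_3|b^\perp|^2}{r^3}.
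\end{equation}
At every point of $\ol{B^n}$, the numerator on the right is a positive definite quadratic form in the pair $(\omega^\perp,b^\perp)$.
\end{theorem}

\begin{remark}
The constant function $F=1$ gives a field with fixed centre $y$, and (\ref{eq:identity}) holds for it too. In that case $(q_1,q_2,q_3)=(6c,2,0)$, so the form is indefinite. A positive $q_3$ requires $\dot F\not\equiv0$, that is, a centre which moves.

Applying the divergence theorem only on $\Sigma\cap\{r<s\}$ turns (\ref{eq:identity}) into a monotonicity formula. If $\nu$ is the outward conormal along $\{r=s\}$, then
\begin{equation}
\int_{\Sigma\cap\{r=s\}}\langle V_F,\nu\rangle+\int_{\pr\Sigma\cap\{r<s\}}(1-\lambda^2)
\end{equation}
is nondecreasing on the set of regular values $s$.
\end{remark}

One consequence is that the volume of $\Sigma$ controls the spectrum of every metric in the conformal class of its boundary.

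\begin{corollary}
\label{cor:eigen}
Let $\Sigma^3$ be a free boundary minimal submanifold of $B^n$, and let $\Gamma$ be a component of $\pr\Sigma$. Let $g$ be any metric on $\Gamma$ conformal to the induced one, with first nonzero Laplace eigenvalue $\Lambda(g)$. Then
\begin{equation}
\Lambda(g)\,|\Gamma|_g\leq6|\Sigma|.
\end{equation}
Equality holds for an equatorial $3$-ball with the round metric on its boundary.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:eigen} using Theorem \ref{thm:identity}]
There is nothing to prove in Theorem \ref{thm:main} if $f$ is an isometry. Otherwise let $y$ be its pole. The left side of (\ref{eq:identity}) is $|\pr\Sigma|-|f(\pr\Sigma)|$, which is therefore nonnegative. It vanishes if and only if $\omega^\perp=b^\perp=0$ on $\Sigma$, or equivalently $x^\perp=y^\perp=0$. The condition $x^\perp=0$ says that each component of $\Sigma$ is a cone about the origin. Being smooth, it is an equatorial ball, and $y^\perp=0$ says that its span contains $y$.

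For the corollary, the theorem of Li and Yau \cite[Theorem 1]{LY} states that $\Lambda(g)|\Gamma|_g\leq2\sup_f|f(\Gamma)|$, where $f$ ranges over the conformal transformations of $\pr B^n$. These extend to the ball, so the right side is at most $2|\pr\Sigma|=6|\Sigma|$. For an equatorial ball both sides of the asserted inequality equal $8\pi$.
\end{proof}

Theorem \ref{thm:identity} will follow from three lemmas. The first shows that the centre may be moved without disturbing the boundary values.

\begin{lemma}
\label{lem:boundary}
Let $F=1+(c-u-t)H$ for a smooth function $H(r,c)$. Then $\langle V_F,x\rangle=1-\lambda^2$ on $\pr B^n$.
\end{lemma}

\begin{proof}
Since $x=r\omega-|y|a$, we have $\langle b,x\rangle=|y|(1-c^2)$ and $\langle\omega,x\rangle=r-|y|c$. On $\pr B^n$ the latter equals $|y|(t-u)$, and moreover $F=1$, $F'=H$ and $\dot F=(t-u)H$. Hence
\begin{align*}
\langle V_F,x\rangle&=\frac1{2t^2}\Bigl(\bigl(2c-(1-c^2)H\bigr)(t-u)+(1-c^2)(t-u)H\Bigr)\\
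&=\frac{(t+u)(t-u)}{t^2}=1-\lambda^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem:div}
For any smooth $F$ and any $3$-plane $P$,
\begin{equation}
\div_PV_F=\frac{2|y|}{r^3}\Bigl(q_1|\omega^\perp|^2+q_2\langle\omega^\perp,b^\perp\rangle+q_3|b^\perp|^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the second expression in (\ref{eq:V}) by means of (\ref{eq:grad}) gives
\begin{align*}
\frac{r^3}{2|y|}\div_PV_F=3W&-\bigl\langle(3W+\dot W)\omega+W'b,\ \omega^T\bigr\rangle\\
&+\bigl\langle(2\dot F+\ddot F)\omega+\dot F'b,\ a^T\bigr\rangle.
\end{align*}
Substitute $a=c\,\omega-b$, together with
\[
\dot W=c(2\dot F+\ddot F)-(1-c^2)\dot F',\qquad W'=U'+\dot F+c\dot F'.
\]
The right side becomes
\[
3W-q_1|\omega^T|^2-q_2\langle\omega^T,b^T\rangle-q_3|b^T|^2.
\]
Finally $3W=q_1|\omega|^2+q_3|b|^2$, while $\langle\omega^T,b^T\rangle=-\langle\omega^\perp,b^\perp\rangle$ because $b\perp\omega$.
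\end{proof}

It remains to check the sign, and this is where the particular choice of $F$ enters.

\begin{lemma}
\label{lem:positive}
For $F$ as in (\ref{eq:F}), the form $q_1X^2+q_2XY+q_3Y^2$ is positive definite whenever (\ref{eq:domain}) holds.
\end{lemma}

\begin{proof}
\emph{Step 1: the coefficients.} Since $(c-u-t)w=1-(1+u+t)w$, we may write $F=\alpha w+\beta+c\gamma$, where
\begin{gather*}
\alpha=1+u^3+t-tu+tu^2,\\
\beta=u-u^2-\tfrac{15}8(u^3+tu^2),\qquad \gamma=\tfrac{15}8u^2
\end{gather*}
depend only on $r$. For any $F$ of this form one has $U=\alpha+2c\beta+(3c^2-1)\gamma$, and therefore
\begin{align*}
q_1&=3\alpha+(2-w)\dot\alpha+3c(2\beta+\dot\beta)+3(3c^2-1)\gamma+(4c^2-1)\dot\gamma,\\
q_2&=w(3\dot\alpha+\ddot\alpha)+(2\beta+3\dot\beta+\ddot\beta)+c(6\gamma+3\dot\gamma+\ddot\gamma),\\
q_3&=\dot\gamma-w^2\dot\alpha.
\end{align*}
The dot multiplies a monomial $u^it^j$ by $i-j$. This gives
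\[
q_1=t(1+w)+\tfrac18A,\qquad q_2=-2tw+\tfrac14uB,\qquad q_3=tw^2+\tfrac18u^2C,
\]
where
\begin{align*}
A&=24+72cu+(255c^2-96c-75)u^2+(72-24w-225c)u^3\\
&\qquad-tu\bigl(24+(135c+8w-40)u\bigr),\\
B&=24-48u+120cu-150u^2+72wu^2-tu(45-16w),\\
C&=30-8w^2(3u+t).
\end{align*}
The first summands of $q_1,q_2,q_3$ come from the term $tw$ of $F$, which is the ray of poles mentioned in the introduction. They contribute the form $t\bigl(wX^2+(X-wY)^2\bigr)\geq0$. As $u>0$, it is enough to show that
\[
M=\begin{pmatrix}A&B\\B&C\end{pmatrix}
\]
is positive definite.

\emph{Step 2: reduction to one variable.} Put $\delta=1-c$. For fixed $u\in(0,1)$, condition (\ref{eq:domain}) confines $(t,\delta)$ to the triangle
\[
t\geq0,\qquad\delta\geq0,\qquad t+\delta\leq1-u.
\]
We shall use the elementary facts
\[
w=\tfrac12+\tfrac12\delta w\leq1,\qquad w^2\leq\tfrac14+\delta w^2,\qquad cw\leq\tfrac12,\qquad cw^2\leq\tfrac14.
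\]
For the entry $A$, note that
\begin{align*}
255c^2-96c-75&=84-414\delta+255\delta^2\geq84-414\delta,\\
72-24w-225c&=-165+225\delta-12\delta w\geq-165+213\delta,\\
135c+8w-40&=99-135\delta+4\delta w\leq99.
\end{align*}
Hence $A\geq A_0$, where
\[
A_0=24+72u+84u^2-165u^3-tu(24+99u)-\delta u(72+414u-213u^2).
\]
For $C$, the bound $3u+t\leq3c$ gives $8w^2(3u+t)\leq2(3u+t)+6\delta$. Hence $C\geq C_0$, where
\[
C_0=30-6u-2t-6\delta.
\]
Lastly, $B$ is exactly
\[
B_\kappa=24+72u-114u^2-37tu-\kappa u\delta
\]
with $\kappa=120-(36u+8t)w$. Since $0\leq(36u+8t)w\leq36cw\leq18$, we have $\kappa\in[102,120]$.

It thus suffices to show that the matrix $M_\kappa$ with diagonal entries $A_0,C_0$ and off-diagonal entry $B_\kappa$ is positive definite for every $\kappa\in[102,120]$. This matrix is affine in $(t,\delta)$ for fixed $\kappa$, and affine in $\kappa$ for fixed $(t,\delta)$. By convexity we need only consider the three vertices of the triangle, with $\kappa\in\{102,120\}$. Since $\kappa$ is irrelevant when $\delta=0$, there are four cases:
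\[
\begin{array}{c|l|l|l}
(t,\delta)&A_0&B_\kappa&C_0\\ \hline
(0,0)&24+72u+84u^2-165u^3&24+72u-114u^2&30-6u\\
(1-u,0)&24+48u+9u^2-66u^3&24+35u-77u^2&28-4u\\
(0,1-u)&24-258u^2+462u^3-213u^4&24-30u-12u^2&24\\
(0,1-u)&24-258u^2+462u^3-213u^4&24-48u+6u^2&24
\end{array}
\]

\emph{Step 3: the four determinants.} In each case $C_0>0$, and $A_0C_0-B_\kappa^2$ is respectively
\begin{gather*}
144-1440u+2376u^2+10962u^3-12006u^4,\\
96-432u+2531u^2+3506u^3-5665u^4,\\
1440u-6516u^2+10368u^3-5256u^4,\\
2304u-8784u^2+11664u^3-5148u^4.
\end{gather*}
Substitute $u=s/(1+s)$ with $s>0$, and multiply by $(1+s)^4$. We obtain
\begin{gather*}
144-864s-1080s^2+11970s^3+36s^4,\\
(96-48s+1811s^2)+7656s^3+36s^4,\\
s(1440-2196s+1656s^2)+36s^4,\\
s(2304-1872s+1008s^2)+36s^4.
\end{gather*}
The three quadratics in brackets have negative discriminant. The first polynomial equals
\[
\tfrac{16}3(3-14s)^2(3+10s)+264s^2+\tfrac{4550}3s^3+36s^4.
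\]
So all four determinants are positive, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
The field $V_F$ is smooth on $\ol{B^n}$, since $r>0$ and $c>0$ there. Insert it into (\ref{eq:firstvar}), and evaluate the two sides by Lemmas \ref{lem:boundary} and \ref{lem:div}. This gives (\ref{eq:identity}). Positivity follows by applying Lemma \ref{lem:positive} to each component of the vectors $\omega^\perp$ and $b^\perp$.
\end{proof}

\section{Stationary varifolds}
\label{sec:varifolds}

We now take (\ref{eq:firstvar}) as a definition. Let $G(n,k)$ be the Grassmannian of $k$-planes in $\mathbb{R}^n$.

\begin{definition}
\label{def:varifold}
A \emph{free boundary stationary $k$-varifold} is a finite positive Radon measure $\mu$ on $\ol{B^n}\times G(n,k)$ for which there is a finite positive Radon measure $\sigma$ on $\pr B^n$, its \emph{boundary measure}, such that
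\begin{equation}
\int\div_PV(x)\d\mu(x,P)=\int\langle V,x\rangle\d\sigma(x)
\end{equation}
for every $C^1$ vector field $V$ on $\ol{B^n}$.
\end{definition}

In this setting the analogue of Conjecture \ref{conj:FS} is the inequality
\begin{equation}
\label{eq:varifold}
\int\lambda^{k-1}\d\sigma\leq\sigma(\pr B^n).
\end{equation}
It holds for $k=2$ by the argument of \cite{FS2}, and for $k=3$ by Lemmas \ref{lem:boundary}--\ref{lem:positive}. To show that it fails for large $k$, we first observe that it is essentially equivalent to (\ref{eq:goal}).

\begin{lemma}
\label{lem:dual}
Fix $k$, $n$ and $y$, and suppose that (\ref{eq:varifold}) holds for all free boundary stationary $k$-varifolds. Then for every $\eta>0$ there is a $C^1$ field $V$, equivariant under the orthogonal maps fixing the axis pointwise, such that
\begin{equation}
\label{eq:approx}
\div_PV\geq0\ \text{ for all }P,\qquad\langle V,x\rangle\leq1-\lambda^{k-1}+\eta\ \text{ on }\pr B^n.
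\end{equation}
\end{lemma}

\begin{proof}
As $V$ varies, the pairs $\bigl(\div_PV,\ 1-\lambda^{k-1}+\eta-\langle V,x\rangle\bigr)$ form an affine subspace of $C\bigl(\ol{B^n}\times G(n,k)\bigr)\oplus C(\pr B^n)$. Suppose it misses the open cone of strictly positive pairs. By the Hahn--Banach and Riesz theorems there are positive measures $\mu,\sigma$, not both zero, with
\[
\int\div_PV\d\mu+\int\bigl(1-\lambda^{k-1}+\eta-\langle V,x\rangle\bigr)\d\sigma\leq0
\]
for all $V$. The part which is linear in $V$ must vanish, so $\mu$ is stationary with boundary measure $\sigma$. Taking $V=x$ shows that $\sigma\neq0$, and then taking $V=0$ contradicts (\ref{eq:varifold}). Thus some $V$ satisfies (\ref{eq:approx}), and averaging over the symmetry group makes it equivariant.
\end{proof}

From now on $k\geq3$, $n=k+2$, and $V$ is given by Lemma \ref{lem:dual} with $\eta<1$. Let $e=y/|y|=-a$, let $x'$ be the component of $x$ orthogonal to the axis, and put $\rho=|x'|$. Away from the axis, equivariance allows us to write $V=Aa+Bx'$ for functions $A,B$ (unrelated to those of Section \ref{sec:three}). If $v$ is a unit vector orthogonal to $a$ and $x'$, then $\langle D_vV,v\rangle=B$. Such vectors span a $k$-plane, so
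\begin{equation}
\label{eq:B}
B\geq0.
\end{equation}

Fix an equatorial $k$-ball $\mathcal D\subset\ol{B^n}$ containing $e$; the field $V$ is tangent to it. For $X\in\mathcal D$, let $\psi(X)$ be the flux of $V$, in the direction $a$, through the flat $(k-1)$-disc in $\mathcal D$ which is orthogonal to the axis, centred on it, and has $X$ on its edge. All fluxes are divided by $|S^{k-2}|$.

Given a centre $p$ on the axis beyond $e$, let $(r,\phi)$ be polar coordinates about $p$, with $\phi$ measured from $a$. Let $\omega$ now denote the radial unit vector from $p$, and define
\begin{equation}
\psi_p(r,\phi)=\int_0^\phi\langle V,\omega\rangle\,r^{k-1}\sin^{k-2}\tau\d\tau,\qquad F_p=\frac{\psi_p}{\sin^{k-1}\phi}.
\end{equation}
Here $\psi_p$ is the flux through a spherical cap. This cap lies in $\mathcal D$ whenever the point $(r,\phi)$ does, because $|x|$ increases with $\phi$ at fixed $r$.

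Each centre carries its own monotonicity formula, which is part (iii) of the next lemma. Below, $O(\eta)$ denotes a quantity bounded by $C\eta$, where $C$ depends only on $k$ and on a positive lower bound for the angles $\phi$ under consideration.

\begin{lemma}
\label{lem:flux}
With the above notation:
\begin{enumerate}
\item[(i)] $\psi_p=\psi+O(\eta)$ on $\mathcal D$. If $X\in\pr\mathcal D$ makes angle $\theta$ with $e$, then
\[
\psi(X)=\int_\theta^{\hat\theta}\sin^{k-2}\tau\d\tau+O(\eta),\qquad\tan\frac{\hat\theta}2=\frac{|y|+1}{|y|-1}\tan\frac\theta2.
\]
\item[(ii)] $\psi\geq O(\eta)$ on $\mathcal D$.
\item[(iii)] If $(r_1,\phi)$ and $(r_2,\phi)$ lie in $\mathcal D$ and $r_1\leq r_2$, then
\[
\pr_\phi F_p(r_2,\phi)\geq\pr_\phi F_p(r_1,\phi)+O(\eta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\theta\mapsto\hat\theta$ is a conformal transformation of $\pr\mathcal D$ with factor $\lambda$. Hence $\int_{\pr\mathcal D}(1-\lambda^{k-1})=0$. By the divergence theorem and (\ref{eq:approx}), the nonnegative function $\div_{\mathcal D}V$ on $\mathcal D$ has integral $O(\eta)$. So does the nonnegative function $1-\lambda^{k-1}+\eta-\langle V,x\rangle$ on $\pr\mathcal D$. In particular, the net flux out of any piecewise smooth subdomain of $\mathcal D$ is $O(\eta)$.

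Applying this between a flat disc and a cap gives the first part of (i). Applying it between a flat disc and $\pr\mathcal D$ gives
\[
\psi(X)=\int_0^\theta(\lambda^{k-1}-1)\sin^{k-2}\tau\d\tau+O(\eta),
\]
which is the second part.

For (ii), move from $X$ in the direction $a$ until reaching a point $X'\in\pr\mathcal D$. The flat discs through $X$ and $X'$ bound a cylinder, and the outward flux through its wall is nonnegative by (\ref{eq:B}). Therefore $\psi(X)\geq\psi(X')+O(\eta)$, and (ii) follows from (i) since $\hat\theta\geq\theta$.

For (iii), let $v$ and $v^\phi$ be the radial and angular components of $V$, so that $\rho B=v\sin\phi+v^\phi\cos\phi$ and $\rho=r\sin\phi$. Take $P$ to be spanned by $\omega$ and $k-1$ directions orthogonal to $a$ and $x'$. Then $\div_PV\geq0$ reads $\pr_rv+(k-1)B\geq0$. As $\pr_\phi\psi_p=r^{k-1}v\sin^{k-2}\phi$, we deduce that
\[
\pr_r\pr_\phi\psi_p\geq(k-1)\rho^{k-2}(v-rB)=-(k-1)\cot\phi\;\rho^{k-2}v^\phi.
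\]
On the other hand, the net flux out of the sector between the two caps is
\[
\psi_p(r_2,\phi)-\psi_p(r_1,\phi)+\int_{r_1}^{r_2}\rho^{k-2}v^\phi\d r=O(\eta).
\]
It follows that $\pr_\phi\psi_p-(k-1)\cot\phi\,\psi_p$ is nondecreasing from $r_1$ to $r_2$, up to $O(\eta)$. This expression equals $\sin^{k-1}\phi\;\pr_\phi F_p$.
\end{proof}

We now let the pole approach the ball. Suppose that the hypothesis of Lemma \ref{lem:dual} holds for $y=(1+h)e$ along a sequence $h\to0$, and choose corresponding fields with $\eta\to0$. We use the rescaled coordinates
\begin{equation}
z=\frac{1-\langle x,e\rangle}{h},\qquad\varrho=\frac\rho h,
\end{equation}
in which $\mathcal D$ converges to $\{z\geq0\}$. By Lemma \ref{lem:flux}(i), the boundary values of $\psi$ converge, uniformly on bounded sets of $(z,\varrho)$, to
\begin{equation}
\Psi(\varrho)=\int_0^{2\arctan\varrho}\sin^{k-2}\tau\d\tau.
\end{equation}
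Each centre yields an upper bound for $\psi$ in the interior:

\begin{lemma}
\label{lem:upper}
Suppose that the rescaled coordinates of $X_h\in\mathcal D$ converge to $(z,\varrho)$, with $z,\varrho>0$. For $d\in(0,1)$, put $S=\varrho/\sqrt{(z+d)^2+\varrho^2}$. Then
\begin{equation}
\limsup_{h\to0}\psi(X_h)\leq\pi\Bigl(1+(k-1)\log\frac1S\Bigr)\left(\frac{S^2}{1-d^2}\right)^{\frac{k-1}2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $p=(1+hd)e$, and let $X_h$ have polar coordinates $(r,\phi)$, so that $\sin\phi\to S$. Let $\bar\phi>\phi$ be the angle for which $(r,\bar\phi)\in\pr\mathcal D$. For $\tau\in[\phi,\bar\phi]$, let $Z(\tau)$ be the point where the ray from $p$ at angle $\tau$ enters $\mathcal D$.

These points lie within $O(h)$ of $e$. Hence, for small $h$, we have $\lambda^{k-1}>2$ at $Z(\tau)$, and $\omega$ is there a nonnegative combination of $-x$ and $x'$. By (\ref{eq:approx}) and (\ref{eq:B}) it follows that $\langle V,\omega\rangle\geq0$ at $Z(\tau)$. This means that $\pr_\phi\psi_p\geq0$ at $Z(\tau)$, or equivalently $\pr_\phi F_p\geq-(k-1)\cot\tau\,F_p$. Transport this inequality along each ray by Lemma \ref{lem:flux}(iii), and integrate over $\tau$. We obtain
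\begin{equation}
\label{eq:integrated}
F_p(X_h)\leq F_p(Z(\bar\phi))+(k-1)\int_\phi^{\bar\phi}\cot\tau\,F_p(Z(\tau))\d\tau+O(\eta).
\end{equation}

In the limit, $F_p(Z(\tau))$ becomes $\Psi(s)/\sin^{k-1}\tau$, where $s$ is determined by $\sin\tau=s/\sqrt{s^2+d^2}$. Set $m(s)=2s/(1+s^2)$ for $s\leq1$, and $m(s)=1$ for $s\geq1$. Then $\Psi(s)\leq\pi m(s)^{k-1}$. For $s\leq1$ this follows from $\gamma\leq\frac\pi2\sin\gamma$ with $\gamma=2\arctan s$, and for $s\geq1$ it is clear. Moreover,
\[
m(s)\leq\frac{\sin\tau}{\sqrt{1-d^2}}.
\]
For $s\leq1$ this is the inequality $2\sqrt{(s^2+d^2)(1-d^2)}\leq1+s^2$, and it persists for $s\geq1$ because $\sin\tau$ increases with $s$. Thus the limiting values of $F_p(Z(\tau))$ are at most $\pi(1-d^2)^{-\frac{k-1}2}$. Inserting this into (\ref{eq:integrated}) and using Lemma \ref{lem:flux}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
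If the theorem fails for some $k\geq600$, then there is a sequence $h\to0$ as above. We shall bound $\psi$ from below using the centre $p=(1+\frac h2)e$, and from above using two other centres.

Let $X_0=(r_0,\phi_0)$ be a point of $\pr\mathcal D$ near $e$ with $\varrho=\frac12$. Put $r_1=4r_0$, and define $\phi_1$ by $\sin\phi_1=\frac15\sin\phi_0$. Consider the other three corners of the resulting polar rectangle,
\[
X_1=(r_0,\phi_1),\qquad X_2=(r_1,\phi_0),\qquad X_3=(r_1,\phi_1).
\]
The rescaled coordinates $(z,\varrho)$ of $X_1$ and $X_2$ converge to $(\frac15,\frac1{10})$ and $(\frac32,2)$ respectively, and for small $h$ the whole rectangle lies in $\mathcal D$. Integrating Lemma \ref{lem:flux}(iii) over $[\phi_1,\phi_0]$ gives
\[
F_p(X_0)-F_p(X_1)\leq F_p(X_2)-F_p(X_3)+O(\eta).
\]
By parts (i) and (ii) of the same lemma, this implies
\begin{equation}
\label{eq:rectangle}
\psi(X_0)\leq5^{k-1}\psi(X_1)+\psi(X_2)+O(\eta).
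\end{equation}

Apply Lemma \ref{lem:upper} to $X_1$ with $d=\frac35$. Here $S^2=\frac1{65}$, so that
\[
\log\frac1S<2.1,\qquad\frac{25\,S^2}{1-d^2}=\frac{125}{208}<0.605.
\]
Apply it also to $X_2$ with $d=\frac14$. Here $S^2=\frac{64}{113}$, so that
\[
\log\frac1S<0.3,\qquad\frac{S^2}{1-d^2}=\frac{1024}{1695}<0.605.
\]
The upper limit of the right side of (\ref{eq:rectangle}) is therefore at most $8k\,(0.605)^{\frac{k-1}2}$. Since $\sin(2\arctan\frac12)=\frac45$, the left side converges to
\[
\Psi(\tfrac12)\geq\int_0^{2\arctan\frac12}\sin^{k-2}\tau\cos\tau\d\tau=\frac{(0.64)^{\frac{k-1}2}}{k-1}.
\]
As $\frac12\log(0.64/0.605)>0.028$, we conclude that $e^{0.028(k-1)}\leq8k^2$. This is false for every $k\geq600$.

Hence (\ref{eq:varifold}) fails for some varifold whenever $|y|$ is close enough to $1$. The last assertion of the theorem follows, because a field satisfying (\ref{eq:goal}) would imply (\ref{eq:varifold}).
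\end{proof}

\end{document}
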